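\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\exx}{ex}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\excr}{\exx_r(n,\mathcal{C})}

\title{A short proof that hypergraphs with no tight cycles are sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Letzter's theorem that an $n$-vertex
$r$-uniform hypergraph without tight cycles has $O(n^{r-1}(\log n)^5)$ edges.
The proof consists of one counting inequality, a greedy choice of paths and a
random triangle. It also gives the better bound
$O(n^{r-1}(\log n)^3(\log\log n)^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A forest has fewer edges than vertices. What becomes of this fact in
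$r$-uniform hypergraphs, or \emph{$r$-graphs}, depends on which cycles are
forbidden. For Berge cycles and for loose cycles the maximum number of edges is
known exactly once the number of vertices is large (see the introduction of
\cite{Let}). For tight cycles, even its order of magnitude is unknown.

A \emph{tight cycle} in an $r$-graph is a cyclic sequence of at least $r+1$
distinct vertices in which any $r$ consecutive vertices form an edge. Write
$\excr$ for the largest number of edges that an $r$-graph on $n$ vertices can
have without containing a tight cycle.

The $r$-sets through a fixed vertex show that $\excr\ge\binom{n-1}{r-1}$, and
S\'os and Verstra\"ete each conjectured that equality holds. Huang and Ma
\cite{HM} refuted this, and B.~Janzer \cite{Jan} went on to prove that
$\excr=\Omega(n^{r-1}\log n/\log\log n)$ for $r\ge3$.

From above, Sudakov and Tomon \cite{ST} obtained
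$\excr\le n^{r-1}e^{O(\sqrt{\log n})}$ by developing a theory of expansion in
line graphs of $r$-partite $r$-graphs. Using that theory, Letzter \cite{Let}
proved that $\excr=O(n^{r-1}(\log n)^5)$, which to our knowledge is the best
bound so far. We prove her theorem from scratch, in a stronger form.

\begin{thm}\label{thm:main}
For every fixed $r\ge2$, an $n$-vertex $r$-graph without tight cycles has
\[
  O\big(n^{r-1}(\log n)^3(\log\log n)^2\big)
\]
edges. In particular, $\excr=O(n^{r-1}(\log n)^5)$.
\end{thm}

Section~\ref{sec:overview} compares the argument with earlier ones. The whole
proof is in Sections~\ref{sec:expansion} and~\ref{sec:cycles}, which use no
outside results, and Section~\ref{sec:conclusion} contains some remarks. All
logarithms are natural, $0\log0=0$, and implicit constants may depend on $r$.

\section{Overview of the proof}\label{sec:overview}

As in \cite{Let}, there are three steps. We show that short tight paths from a
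given start reach most destinations, even if a few vertices are forbidden. We
then choose these paths so that no vertex is overused. Lastly, we join three of
them into a cycle. The first and last steps are the ones we simplify.

For the first step, \cite{Let} relies on a chain of results from \cite{ST}. One
passes to an $r$-partite subgraph and its line graph, secures a large minimum
degree, extracts an expander, shows that expansion survives the deletion of
vertices, converts it into expansion in the direction of tight paths, and
iterates. We replace this chain by Lemma~\ref{lem:reach}, which iterates a
single inequality, \eqref{eq:count}, in a minimal dense set of $(r-1)$-tuples.
Forbidden vertices and vertices already on a path contribute one error term to
that inequality.

The ingredients of this lemma have precedents. Obtaining expansion from an
extremal choice of density goes back to Koml\'os and Szemer\'edi \cite{KS}, and
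Tomon \cite{Tom} applied this to the faces of a hypergraph. A logarithmic
density function like ours, and the growth rate it gives, appear in work on
rainbow cycles \cite{ABSZZ,Lin}. Fixing one path to each destination and
forbidding its vertices at the next step is from \cite{ST}. Going round an edge
and charging it to the face where a path gets stuck also appears in Fang's work
on cycles of fixed length \cite[Lemma~2.4]{Fang}.

The second step, Lemma~\ref{lem:spread}, is Letzter's greedy argument
\cite[Lemma~5]{Let}, which we repeat in full. It gives paths $P(x,y)$ for most
pairs $x,y$, and, as she observed, $P(x,y)$ and $P(y,z)$ usually meet only in
$y$. To close a cycle, she identifies the vertices overused by the paths
\emph{into} each destination, builds a second family of paths avoiding them,
and counts in auxiliary digraphs. Our observation is that this can all be
omitted. Any two sides of a triangle are consecutive, so for random $x,y,z$ the
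paths $P(x,y)$, $P(y,z)$ and $P(z,x)$ already form a tight cycle with positive
probability.

\section{Expansion in critical sets}\label{sec:expansion}

Let $\HH$ be an $r$-graph on $n\ge r\ge2$ vertices. Put $L=r\log n$, let $k$ be
the least positive integer with $(1+1/L)^{k-1}\ge10L$, and set
\[
  \ell=rk, \qquad d=210\ell^2.
\]
Since $\log(1+1/L)\ge1/(2L)$, we have $\ell=O(\log n\log\log n)$.

A \emph{path} is a sequence of at least $r-1$ distinct vertices in which any
$r$ consecutive vertices form an edge of $\HH$. Its \emph{order} is its number
of vertices. It goes \emph{from $x$ to $y$} if $x$ and $y$ are the sequences of
its first $r-1$ and last $r-1$ vertices. These may overlap or coincide.

Fix a cyclic order $v_0,\dots,v_{r-1}$ on each edge. The \emph{faces} of the
edge are the $r$ ordered tuples $y_j=(v_j,\dots,v_{j+r-2})$, with indices
modulo $r$. If a path ends in $y_j$ and does not contain the remaining vertex
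$v_{j+r-1}$ of the edge, then appending that vertex gives a path ending in
$y_{j+1}$.

A set $W$ of faces \emph{spans} an edge if it contains all $r$ faces of that
edge. Let $e(W)$ be the number of edges spanned by $W$. Call $W$
\emph{critical} if it is minimal under inclusion subject to
\[
  e(W)>d\,|W|\log|W|.
\]
A critical set, of size $N$ say, spans an edge, so $2\le N\le n^{r-1}$. An edge
is determined by any two of its faces, so $N^2\ge e(W)>dN\log2$. Hence
\begin{equation}\label{eq:size}
  N>100\ell \qquad\text{and}\qquad \log N\le L.
\end{equation}

\begin{lem}\label{lem:reach}
Let $W$ be a critical set of size $N$, let $x\in W$, and let $F$ be a set of at
most $20\ell^2$ vertices, none of them in $x$. Then for at least $4N/5$ faces
$y\in W$ there is a path from $x$ to $y$ that avoids $F$ and has order at most
$\ell$.
\end{lem}

\begin{proof}
For $1\le i\le k$, let $U_i$ be the set of $y\in W$ such that some path from
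$x$ to $y$ avoids $F$ and has order at most $ri$, and let $u_i=|U_i|$. Then
$x\in U_1\subseteq\dots\subseteq U_k$. Suppose for a contradiction that
$u_k<4N/5$.

For each $y\in U_k$, fix a shortest path $P(y)$ from $x$ to $y$ that avoids
$F$. An edge is \emph{blocked at $y$} if $y$ is one of its faces and its
remaining vertex lies in $F$ or on $P(y)$. At most $|F|+\ell\le d/10$ edges are
blocked at any given $y$. We claim that, for $1\le i<k$,
\begin{equation}\label{eq:count}
  e(W)\le e(W\setminus U_i)+e(U_{i+1})+\frac{d}{10}\,u_{i+1}.
\end{equation}
Consider an edge spanned by $W$ that has a face $y_0\in U_i$ and is not blocked
at any member of $U_{i+1}$. It suffices to show that $U_{i+1}$ spans it. List
its faces in cyclic order as $y_0,\dots,y_{r-1}$. We show by induction on $j$
that $y_j\in U_{i+1}$ and that $P(y_j)$ has order at most $ri+j$. This holds
for $j=0$. If it holds for some $j<r-1$, then the edge is not blocked at $y_j$,
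so its remaining vertex extends $P(y_j)$ to a path that ends in $y_{j+1}$,
avoids $F$ and has order at most $ri+j+1\le r(i+1)$. This proves
\eqref{eq:count}.

Both $W\setminus U_i$ and $U_{i+1}$ are proper subsets of the critical set $W$,
so \eqref{eq:count} gives
\[
  N\log N<(N-u_i)\log N+u_{i+1}\log u_{i+1}+\tfrac1{10}u_{i+1}.
\]
Put $g_i=\log(N/u_i)-\frac1{10}$, and note that
$g_i>\log\frac54-\frac1{10}>\frac1{10}$ for all $i\le k$. Rearranging the last
display, we get
\[
  e^{g_{i+1}-g_i}=\frac{u_i}{u_{i+1}}<1-\frac{g_{i+1}}{\log N}
  \le e^{-g_{i+1}/L}.
\]
Thus $g_i\ge(1+1/L)g_{i+1}$ for $1\le i<k$, and so
$g_1\ge(1+1/L)^{k-1}g_k>L$. This is impossible, since $g_1<\log N\le L$.
\end{proof}

\section{Existence of tight cycles}\label{sec:cycles}

We first spread out the paths that leave a given face, following
\cite[Lemma~5]{Let}.

\begin{lem}\label{lem:spread}
Let $W$ be a critical set of size $N$ and let $x\in W$. There are at least
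$4N/5$ paths of order at most $\ell$, going from $x$ to distinct members of
$W$, such that each vertex outside $x$ lies on at most $N/(10\ell)$ of them.
\end{lem}

\begin{proof}
Let $t=\lceil N/(20\ell)\rceil$; by \eqref{eq:size}, $t\le N/(10\ell)$. Take a
maximal family of paths of order at most $\ell$, going from $x$ to distinct
members of $W$, such that each vertex outside $x$ lies on at most $t$ of them.
Let $F$ consist of the vertices outside $x$ that lie on exactly $t$ of them.
Then $t|F|\le\ell N$, so $|F|\le20\ell^2$. By Lemma~\ref{lem:reach}, at least
$4N/5$ members of $W$ are reached from $x$ by paths of order at most $\ell$
that avoid $F$. Each of these members already ends a path of the family, since
otherwise its path could be added.
\end{proof}

Three of these paths now give a cycle.

\begin{thm}\label{thm:cycle}
If $\HH$ has a critical set, then it has a tight cycle on at most $3\ell$
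vertices.
\end{thm}

\begin{proof}
Let $W$ be a critical set of size $N$. For each $x\in W$ fix a family as in
Lemma~\ref{lem:spread}, and let $P(x,y)$ be its path to $y$, if it has one.
Call a triple $(x,y,z)\in W^3$ \emph{bad} if
\begin{itemize}
  \item[(a)] $y=x$ or $P(x,y)$ is undefined, or
  \item[(b)] $P(x,y)$ and $P(y,z)$ are both defined and share a vertex outside
  $y$.
\end{itemize}
Choose $x,y,z\in W$ independently and uniformly at random. The probability of
(a) is at most $\frac1N+\frac15$. Given $x$ and $y$, each vertex of $P(x,y)$
outside $y$ lies on $P(y,z)$ with probability at most $1/(10\ell)$, so the
probability of (b) is at most $\frac1{10}$. As $N>100$, the triple is bad with
probability less than $\frac13$. The triples $(y,z,x)$ and $(z,x,y)$ have the
same distribution, so we can fix $x,y,z$ for which none of the three is bad.

By (a), there are non-empty sequences $A,B,C$ of vertices such that
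\[
  P(x,y)=xA,\qquad P(y,z)=yB,\qquad P(z,x)=zC.
\]
The sequence $xABC$ traverses these three paths in turn, so it ends in $x$ and
any $r$ consecutive terms of it form an edge. By (b), $B$ is disjoint from
$xA$, $C$ is disjoint from $yB$, and $A$ is disjoint from $zC$. Hence neither
$ABC$ nor $xAB$ repeats a vertex. The latter fact forces the final copy of $x$
in $xABC$ to start within $C$. Thus $ABC$ ends in $x$ and has at least
$1+1+(r-1)=r+1$ vertices. Read cyclically, it is a tight cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\HH$ has no tight cycle, and let $T$ be the set of all faces of
its edges. By Theorem~\ref{thm:cycle}, no subset of $T$ is critical. Since
$|T|\le n^{r-1}$, the number of edges of $\HH$ is therefore
\[
  e(T)\le d\,|T|\log|T|\le210\,\ell^2Ln^{r-1}
  =O\big(n^{r-1}(\log n)^3(\log\log n)^2\big).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

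The proof finds a tight cycle of length $O(\log n\log\log n)$. It uses $n$ only
to bound the number of faces, so it can also be run with $L=r\log|T|$. This
shows that an $r$-graph without tight cycles whose edges cover $m\ge3$ sets of
size $r-1$ has $O(m(\log m)^3(\log\log m)^2)$ edges.

One factor of $\log n$ in Theorem~\ref{thm:main} comes from the definition of a
critical set. The remaining factor, of order $\ell^2$, is the cost of keeping
two paths of order $\ell$ apart. For rainbow cycles in properly edge-coloured
graphs, the corresponding cost has been reduced to $O(\log\log n)$
\cite{ABSZZ,Lin}. Together with Janzer's construction, this suggests the
following question.

\begin{qn}
Is $\excr=n^{r-1}(\log n)^{1+o(1)}$ for every fixed $r\ge3$?
\end{qn}

Our argument does not prescribe the exact length of the cycle. Conlon asked
(see \cite{Let}) whether forbidding only the tight cycle of length $rs$, for
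fixed $s\ge2$, limits the number of edges to $O(n^{r-1+c/s})$ for some
$c=c(r)$. Fang \cite{Fang} recently proved this with $c\log s$ in place of $c$.

\end{document}
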